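\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uy}{\underline{y}}
\newcommand{\ep}{\varepsilon}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Tight closure and simplicial forests}
\author{Claude}
\date{Autonomous unpublished manuscript}
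\subjclass{13A35, 13F55, 13D22}

\begin{abstract}
We determine the Stanley--Reisner rings in which the tight closure relations of every excellent normal domain containing a field become ideal memberships. They are the rings of simplicial forests. This answers a question of Brenner and Steinbuch.
\end{abstract}
\maketitle

\section{Introduction}

Many applications of tight closure rest on the fact that a homomorphism from an excellent ring $R$ to a regular ring $S$ carries $I^*$ into $IS$. If $S$ is only a union of regular components, an element of $I^*$ is still a combination of the generators of $I$ on each component, but the coefficients need not agree where the components meet. Brenner and Steinbuch \cite{BS} found that normality of $R$ can force them to agree. They proved that $I^*S=IS$ for rings of axes $S$ when $R$ is a normal domain of finite type over a perfect field. They also proved it for ideals primary to a maximal ideal in excellent normal rings of characteristic $p$ with perfect residue fields at the maximal ideals.

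Rings of axes are the one-dimensional Stanley--Reisner rings. In \cite[Remark 14]{BS} it is asked whether the result holds for all Stanley--Reisner rings, that is, whether tight closure in a normal ring is contained in the \emph{Stanley--Reisner closure}. It is observed there that the argument for axes extends to rings whose components meet in a single point.

We show that the answer is negative, and we find exactly the simplicial complexes for which it is positive. In every characteristic, they are the forests in the sense of Faridi \cite{Fa}. The positive half allows the components to meet in any dimension. It applies to all ideals of all excellent normal domains containing a field, with no condition on residue fields. As an application, we prove that in characteristic $p$ the vanishing theorem for maps of Tor, for normal finite extensions, remains true with a Stanley--Reisner target precisely when the complex is a forest. We also obtain a Brian\c con--Skoda theorem for these rings. We do not know whether there are analogous results in mixed characteristic.

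For a forest, the proof attaches a big Cohen--Macaulay module to each intersection of components, in such a way that the resulting diagram commutes. For any other complex, one explicit family of normal domains gives counterexamples. The rest of this section contains the definitions and the known results that we need.

\begin{definition}
Let $R$ be a Noetherian ring of prime characteristic $p$, and let $q$ range over the powers of $p$. An element $f$ is in the \emph{tight closure} $I^*$ of an ideal $I$ if there is an element $c$, outside all minimal primes, with $cf^q\in I^{[q]}$ for $q\gg0$ \cite{HH90}.
\end{definition}

In characteristic zero we follow \cite{HH0}. For a finitely generated algebra over a field, $f\in I^*$ means that this holds in almost all closed fibers of a model over a finitely generated $\mathbb Z$-algebra. For a general excellent normal domain $R$ containing $\mathbb Q$ we use only one feature of the definition. In the completion of $R$ at a prime, each relation $f\in I^*$ is the image of such a relation in a finitely generated algebra over a field.

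\begin{definition}
Let $\Delta$ be a finite simplicial complex and $k$ a field. We write $k[[\Delta]]$ for the power series ring over $k$ in variables $X_v$ indexed by the vertices, modulo the monomials $X_\sigma=\prod_{v\in\sigma}X_v$ with $\sigma\notin\Delta$. For a face $\sigma$, its quotient $k[[X_v:v\in\sigma]]$ is denoted by $k[[\sigma]]$.

A \emph{special cycle} in a family of sets consists of distinct points $v_1,\dots,v_r$, with $r\ge3$, and members $F_1,\dots,F_r$ of the family such that
$$F_i\cap\{v_1,\dots,v_r\}=\{v_i,v_{i+1}\}$$
for all $i$. Indices are read modulo $r$. The complex $\Delta$ is a \emph{forest} if its family of facets has no special cycle.
\end{definition}

For graphs this is the usual notion. Herzog, Hibi, Trung and Zheng showed that it agrees with Faridi's definition \cite[Theorem 3.2]{HHTZ}. They also proved that every forest has a good leaf \cite[Section 3]{HHTZ}, which gives the following.

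\begin{prop}\label{leaf}
Every forest has a facet $F$ such that the sets $F\cap G$, for $G$ a facet, are totally ordered by inclusion.
\end{prop}

Let $(R,\m)$ be a complete local domain of characteristic $p$. Put $R_\infty=\bigcup_qR^{1/q}$. For an ideal $\aaa$ of $R$, let $\aaa^\infty$ be the radical of $\aaa R_\infty$; it is generated by the $p$-power roots of generators of $\aaa$. The letter $\ep$ always denotes a number of the form $1/q$.

We call an $R_\infty$-module $N$ \emph{Cohen--Macaulay} if every system of parameters of $R$ is a possibly improper regular sequence on $N$. A sequence has this property if and only if a sequence of powers of its terms does. Thus the parameters may be raised to any positive exponents in $\mathbb Z[1/p]$.

\begin{prop}\label{bigCM}
Let $R$ be as above and let $f\in I^*$. There is an $R_\infty$-algebra $B$, Cohen--Macaulay as a module, such that $1\notin\m^\infty B$ and $f\in IB$.
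\end{prop}
\begin{proof}
By \cite[Theorem 11.1]{Ho} there is a balanced big Cohen--Macaulay $R$-algebra $B_0$ with $f\in IB_0$. As in \cite{Di}, let $B$ be the direct limit of copies of $B_0$ under the Frobenius map. Each copy is a balanced big Cohen--Macaulay $R$-algebra, and hence so is $B$. Since $1\notin\m B$, we have $1\notin\m^\infty B$.
\end{proof}

Finally, the completion of an excellent normal local ring is a domain, so the Hartshorne--Lichtenbaum theorem \cite[Theorem 3.1]{Ha} has the following special case.

\begin{prop}\label{HL}
Let $R$ be an excellent normal local ring of dimension $d$. If $\dim R/\aaa>0$, then $H^d_\aaa(R)=0$.
\end{prop}

\section{Main result}

\begin{theorem}\label{main}
Let $k$ be a field, $\Delta$ a finite simplicial complex, and $S=k[[\Delta]]$. The following are equivalent.
\begin{enumerate}
\item $\Delta$ is a forest.
\item For every excellent normal domain $R$ containing a field, every ring homomorphism $R\to S$, and every ideal $I$ of $R$, we have $I^*S=IS$.
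\item The statement in {\rm (2)} holds whenever $R$ is finitely generated over the prime field and $I$ is generated by two elements.
\end{enumerate}
\end{theorem}

For example, the normal crossing ring $k[[X_1,\dots,X_n]]/(X_1\cdots X_m)$ satisfies (2) if and only if $m\le2$. The condition is not topological. All triangulations of a hexagon by diagonals give Cohen--Macaulay rings of minimal multiplicity with the same Hilbert function. The one whose diagonals share a vertex is a forest, and the one whose diagonals form a triangle is not.

The proof takes a series of lemmas. The first says that the intersections of the facets of a forest can be added one at a time, each between two nested predecessors or on top of one. It is a form of the theorem of Kelly and Rival that finite lattices without crowns are dismantlable \cite{KR}.

\begin{lemma}\label{order}
Let $\Delta$ be a forest, and let $\LL$ consist of $\emptyset$ and all intersections of one or more facets. Then $\LL$ can be listed as $\sigma_0=\emptyset,\sigma_1,\dots,\sigma_n$ so that, for every $j$, the family $\{\sigma_0,\dots,\sigma_j\}$ is closed under intersection, and those of its members that are contained in $\sigma_j$ form a chain.
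\end{lemma}
\begin{proof}
Adjoining the intersection of two members $G,G'$ to a family without special cycles creates no special cycle. Indeed, suppose there were one, with $F_r=G\cap G'$. One of the two sets, say $G$, omits $v_2$, and it contains $v_1$ and $v_r$. Let $j\ge3$ be least with $v_j\in G$. Then $v_1,\dots,v_j$ and $F_1,\dots,F_{j-1},G$ form a special cycle in the original family. It follows that $\LL$ has no special cycle.

We construct the list from the end. Let $\LL'\subset\LL$ be closed under intersection, with $\emptyset\in\LL'\ne\{\emptyset\}$. Let $\mathcal H$ consist of the nonempty members of $\LL'$ that are not the intersection of two strictly larger members. Every nonempty member of $\LL'$ is an intersection of members of $\mathcal H$.

Add to each member of $\mathcal H$ a new vertex of its own. The resulting sets are the facets of a forest, since a new vertex lies in only one of them. By Proposition~\ref{leaf} there is $\sigma\in\mathcal H$ such that the sets $\sigma\cap\tau$, for $\tau\in\mathcal H$, form a chain. Every nonempty member of $\LL'$ contained in $\sigma$ belongs to this chain. Moreover $\LL'\setminus\{\sigma\}$ is closed under intersection. We put $\sigma$ last and continue.
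\end{proof}

From here through Lemma~\ref{linear}, $(R,\m)$ is a complete normal local domain of characteristic $p$. A prime $\pp$ is called \emph{regular} if $R/\pp$ is a regular ring.

The next lemma is where normality is used. The device of using normality to obtain multipliers with no common height one prime appears in \cite[Lemma 2.3]{HV}, where the multipliers are test elements. Our prime $\pp$ may lie in the singular locus, and the multiplier comes from Proposition~\ref{HL}.

\begin{lemma}\label{colon}
Let $\pp$ be a regular prime, and let $y_1,\dots,y_e,t\in R$ map to a regular system of parameters of $R/\pp$. Put $\qq=\pp+(t)$. There is $c\in R\setminus\qq$ with the following property. If $N$ is a Cohen--Macaulay $R_\infty$-module, $z\in N$, and
$$t^az\in(y_1^s,\dots,y_e^s)N+\pp^\infty N$$
for some integers $a,s\ge1$, then $c^\ep z\in(y_1^s,\dots,y_e^s)N+\pp^\infty N$ for all $\ep$.
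\end{lemma}
\begin{proof}
We abbreviate a sequence $y_1^s,\dots,y_e^s$ to $\uy^s$. Let $h$ be the height of $\pp$, and choose $x_1,\dots,x_h\in\pp$ generating an ideal of height $h$. The statement depends only on the classes of $\uy$ and $t$ modulo $\pp$. By prime avoidance for cosets, we may change these elements one at a time so that $\ux,\uy,t$ is a system of parameters of $R$.

Choose $g\in\pp$ outside the minimal primes of $(\ux)$ other than $\pp$. The ring $R_\qq$ has dimension $h+1$, so the radical of $(\ux,g)R_\qq$ is $\pp R_\qq$. By Proposition~\ref{HL}, $H^{h+1}_{(\ux,g)}(R_\qq)=0$. Put $\pi=x_1\cdots x_h$. The vanishing of the \v Cech class of $1/(\pi g)$, and the description of the radical, give $n\ge1$ and $c\notin\qq$ such that
\begin{equation}\label{rel}
c(\pi g)^{n-1}\in(\ux^n,g^n)\qquad\text{and}\qquad c\,\pp\subset\sqrt{(\ux,g)}.
\end{equation}

Fix $\ep$ and put $z'=c^\ep z$. Since $c^\ep\pp^\infty\subset(\ux,g)^\infty$, there are $w\in N$ and a power $\delta$ of $1/p$ with
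\begin{equation}\label{start}
t^az'\equiv g^\delta w \mod (\ux^\delta,\uy^s)N.
\end{equation}
Choose a power $\eta\le\ep$ of $1/p$ with $n\eta<\delta$. Raise the first relation in \eqref{rel} to the power $\eta$ and multiply it by $g^{\delta-n\eta}w$. Using \eqref{start}, we get
$$\pi^{(n-1)\eta}c^\eta g^{\delta-\eta}w\in(\ux^{n\eta})N+R_\infty g^\delta w\subset(\ux^{n\eta},\uy^s,t^a)N.$$
As $N$ is Cohen--Macaulay, the factors $x_i^{(n-1)\eta}$ can be cancelled one by one. Thus there is $w'\in N$ with
$$c^\eta g^{\delta-\eta}w\equiv t^aw'\mod(\ux^\eta,\uy^s)N.$$
Multiply this by $g^\eta$ and compare with \eqref{start}. The result is
$$t^a(c^\eta z'-g^\eta w')\in(\ux^\eta,\uy^s)N.$$
We may cancel $t^a$, and so $c^{\ep+\eta}z\in(\uy^s)N+\pp^\infty N$. Since $\ep+\eta\le p\ep$ and $\ep$ is arbitrary, the lemma follows.
\end{proof}

\begin{definition}\label{closed}
Let $D$ be a complete regular local ring of characteristic $p$, and $H$ a $D_\infty$-module. A subset $\Omega$ of $H$ is \emph{closed} if it contains $0$, and contains every $\theta$ for which there is a nonzero $c\in D$ with $c^\ep\theta\in\Omega$ for all $\ep$. Let $\nu(H)$ be the intersection of all closed submodules; it is itself closed. We call $H$ \emph{clean} if $\nu(H)=0$.

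Let $E_D$ be the injective hull over $D$ of the residue field. A \emph{good} $D_\infty$-module is one of the form $\Hom_D(E_D,\EE)$, where $\EE$ is a clean injective $D_\infty$-module.
\end{definition}

The module $H/\nu(H)$ is clean, and a map from $H$ to a clean module kills $\nu(H)$. The injective hull of a clean module is clean, because a multiple of an element killed by all $c^\ep$ is again killed by all $c^\ep$.

Every closed subset $\Omega$ contains $\nu(H)$. To see this, use Zorn's lemma to choose a submodule $Z$ maximal among those contained in $\Omega$. If $c^\ep\theta\in Z$ for all $\ep$, then every element of $Z+D_\infty\theta$ has the same property and therefore lies in $\Omega$. Hence $\theta\in Z$, and $Z$ is closed.

A good module is flat over $D$, and in particular Cohen--Macaulay. Indeed, $D_\infty$ is flat over $D$ by Kunz's theorem, so $\EE$ is injective over $D$. Over a Noetherian ring, the module of homomorphisms between two injective modules is flat.

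For a regular prime $\pp$, with $D=R/\pp$, and an $R_\infty$-module $N$, consider the $D_\infty$-module
$$H_\pp(N)=E_D\otimes_D N/\pp^\infty N.$$
There is an adjunction isomorphism, natural in $N$,
\begin{equation}\label{adj}
\Hom_{R_\infty}\bigl(N,\Hom_D(E_D,\EE)\bigr)\cong\Hom_{D_\infty}\bigl(H_\pp(N),\EE\bigr).
\end{equation}
We say that an $R_\infty$-linear map $N\to N'$ is \emph{faithful at $\pp$} if the kernel of $H_\pp(N)\to H_\pp(N')$ is contained in $\nu(H_\pp(N))$.

\begin{lemma}\label{descent}
Let $\pp\subset\qq$ be regular primes and let $N$ be Cohen--Macaulay. If $N\to N'$ is faithful at $\pp$, then it is faithful at $\qq$.
\end{lemma}
\begin{proof}
The ideal $\qq/\pp$ is generated by part of a regular system of parameters. By induction we may assume that $\qq=\pp+(t)$, with notation as in Lemma~\ref{colon}. Put
$$X=\varinjlim_s\ N/\bigl((\uy^s)N+\pp^\infty N\bigr),$$
where the maps are multiplication by $y_1\cdots y_e$. Define $X'$ from $N'$ in the same way. For a regular local ring $D$, the module $E_D$ is the top local cohomology of $D$. Therefore
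$$H_\qq(N)=X/(t)^\infty X,\qquad H_\pp(N)=\operatorname{coker}(X\to X[1/t]),$$
and likewise for $N'$. For $\xi\in X$ and positive $\delta\in\mathbb Z[1/p]$, write $\bar\xi$ for the class of $\xi$ in the first module and $[\xi/t^\delta]$ for the class of $\xi/t^\delta$ in the second. Put $Z=\nu(H_\qq(N))$.

Let $\Omega$ be the set of $\theta\in H_\pp(N)$ such that $\bar\xi\in Z$ for every representation $\theta=[\xi/t^\delta]$ with $\delta>0$. We claim that $\Omega$ is closed.

Suppose that $[\xi/t^\delta]=0$. Then $\xi=t^\delta\xi_1+\xi_2$, where $\xi_2$ is killed by a power of $t$. By Lemma~\ref{colon}, $c^\ep\xi_2=0$ for all $\ep$, where $c\notin\qq$. Hence $c^\ep\bar\xi=0$ for all $\ep$, and $\bar\xi\in Z$. Thus $0\in\Omega$.

Next suppose that $b\in R/\pp$ is nonzero, that $\theta=[\xi/t^\delta]$, and that $b^\ep\theta\in\Omega$ for all $\ep$. Write $b=t^mb_1$ with $b_1$ not divisible by $t$. If $m\ep<\delta$, then $b^\ep\theta=[b_1^\ep\xi/t^{\delta-m\ep}]$, so $b_1^\ep\bar\xi\in Z$. The last relation then holds for every $\ep$. Since $b_1$ is nonzero in $R/\qq$ and $Z$ is closed, $\bar\xi\in Z$. This proves the claim, and so $\nu(H_\pp(N))\subset\Omega$.

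Now let $\bar\xi$ map to zero in $H_\qq(N')$. The image of $\xi$ lies in $t^\delta X'$ for some $\delta>0$, so $[\xi/t^\delta]$ maps to zero in $H_\pp(N')$. By hypothesis $[\xi/t^\delta]$ is in $\nu(H_\pp(N))$, hence in $\Omega$. Therefore $\bar\xi\in Z$.
\end{proof}

\begin{lemma}\label{between}
Let $\pp\subset\qq$ be regular primes, $N$ a Cohen--Macaulay $R_\infty$-module, and $G$ a good $(R/\qq)_\infty$-module. Every $R_\infty$-linear map $\rho\colon N\to G$ factors through a good $(R/\pp)_\infty$-module.
\end{lemma}
\begin{proof}
Let $P=R/\pp$, and let $\EE'$ be the injective hull over $P_\infty$ of $H_\pp(N)/\nu(H_\pp(N))$. Put $G'=\Hom_P(E_P,\EE')$. Under \eqref{adj}, the natural map $H_\pp(N)\to\EE'$ corresponds to a map $\iota\colon N\to G'$, and it factors through $H_\pp(\iota)$. Hence $\iota$ is faithful at $\pp$. By Lemma~\ref{descent} it is faithful at $\qq$.

Write $G=\Hom_D(E_D,\EE)$ with $D=R/\qq$. The map $H_\qq(N)\to\EE$ corresponding to $\rho$ kills $\nu(H_\qq(N))$, because $\EE$ is clean. Thus it factors through the image of $H_\qq(\iota)$. As $\EE$ is injective, it extends to $H_\qq(G')$. The extension corresponds to a map $\rho'\colon G'\to G$ with $\rho'\iota=\rho$.
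\end{proof}

\begin{lemma}\label{linear}
Let $\Delta$ be a forest and let $R\to S=k[[\Delta]]$ be surjective. Let $B$ be a Cohen--Macaulay $R_\infty$-algebra with $1\notin\m^\infty B$. Then there is an $R$-linear map $B\to S$ sending $1$ to $1$.
\end{lemma}
\begin{proof}
Take $\LL$ as in Lemma~\ref{order}, and adjoin a largest element $\top$. Put $R_\top=R$, and $R_\sigma=k[[\sigma]]$ for $\sigma\in\LL$. Put $B_\top=B$. We first construct good $(R_\sigma)_\infty$-modules $B_\sigma$, for $\sigma\in\LL$, and $R_\infty$-linear maps
$$\rho_{\alpha\beta}\colon B_\alpha\to B_\beta\qquad(\alpha\ge\beta\text{ in }\LL\cup\{\top\})$$
that form a commutative diagram.

Let $B_\emptyset=B/\m^\infty B$, with the quotient map from $B$. This is a vector space over $k_\infty$, hence a good module. Suppose that the diagram has been constructed on $\top,\sigma_0,\dots,\sigma_{j-1}$, and let $\sigma=\sigma_j$. By Lemma~\ref{order}, among these indices there is a least one $\alpha$ above $\sigma$ and a greatest one $\beta$ below $\sigma$. The ring $R_\alpha$ is a complete normal local domain, and $B_\alpha$ is a Cohen--Macaulay $(R_\alpha)_\infty$-module. Lemma~\ref{between}, applied over $R_\alpha$, factors $\rho_{\alpha\beta}$ as
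$$B_\alpha\longrightarrow B_\sigma\longrightarrow B_\beta$$
with $B_\sigma$ a good $(R_\sigma)_\infty$-module. We define all other maps into $B_\sigma$ by way of $B_\alpha$, and all other maps out of $B_\sigma$ by way of $B_\beta$. The enlarged diagram commutes.

Next we construct $R$-linear maps $\phi_\sigma\colon B_\sigma\to R_\sigma$, for $\sigma\in\LL$, that are compatible with the maps $\rho$ and the projections $R_\sigma\to R_\tau$. If a nonempty family $\mathcal K\subset\LL$ is closed under intersection, then $\varprojlim_{\tau\in\mathcal K}R_\tau$ is the complete Stanley--Reisner ring of the complex generated by $\mathcal K$. This can be checked one monomial at a time.

Let $\phi_\emptyset$ be a $k$-linear map sending the class of $1$ to $1$. Suppose that compatible maps $\phi_\tau$ are defined for all $\tau\in\LL$ properly contained in $\sigma$. Together they give a map from $B_\sigma$ to $\varprojlim_{\tau\subsetneq\sigma}R_\tau$, which is $R_\sigma/\aaa$ for a monomial ideal $\aaa$. The module $B_\sigma$ is flat over the complete ring $R_\sigma$, so Matlis duality gives
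$$\Ext^1_{R_\sigma}(B_\sigma,\aaa)\cong\Tor_1^{R_\sigma}(B_\sigma,\aaa^\vee)^\vee=0.$$
Hence the map lifts to $\phi_\sigma\colon B_\sigma\to R_\sigma$.

The maps $\phi_\sigma\rho_{\top\sigma}$ now define an $R$-linear map $B\to\varprojlim_{\sigma\in\LL}R_\sigma=S$. The image of $1$ has constant term $1$, and we divide by this unit.
\end{proof}

The following lemma reduces the theorem to surjective homomorphisms. Its only delicate point is that the extension of residue fields may be inseparable. We handle this with a case of the $\Gamma$-construction of \cite[Section 6]{HH94}.

\begin{lemma}\label{factor}
Let $R$ be an excellent normal local domain of characteristic $p$, and $\varphi\colon R\to S=k[[\Delta]]$ a local homomorphism. For some $q$, the composite $R\to S\subset S^{1/q}$ factors as $R\to R'\to S^{1/q}$, where $R'$ is a complete normal local domain and the second map is surjective. The first map is injective and local, and takes every system of parameters to part of a system of parameters.
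\end{lemma}
\begin{proof}
We may assume that $R$ is complete. Choose a coefficient field $K$ and a subring $K[[z]]=K[[z_1,\dots,z_d]]$ over which $R$ is finite. Inside $R_\infty$, put $T_q=K^{1/q}[[z]]$ and $T=\bigcup_qT_q$. The inclusions among the $T_q$ are flat, and the $z_i$ generate all their maximal ideals. Hence $T$ is a Noetherian local ring, flat over each $T_q$ \cite[$0_{\mathrm{III}}$, 10.3.1.3]{EGA}. Its completion is $K_\infty[[z]]$. Since $T^{1/p}=T[z_1^{1/p},\dots,z_d^{1/p}]$ is finite over $T$, the ring $T$ is excellent \cite{Ku}.

The normalization $W$ of $R[T]$ is therefore finite over $T$. It lies in $R_\infty$, so it is local, and $\widehat W$ is normal. Choose $T$-module generators $w_i$ of $W$ that include $1$ and a set of $K[[z]]$-module generators of $R$. Take $q$ so large that the $w_i$ lie in $R^{1/q}$, and that their multiplication table and a generating set of their linear relations have coefficients in $T_q$. Then $R_1=\sum_iT_qw_i$ is a complete local domain with coefficient field $K^{1/q}$, and
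$$R\subset R_1\subset R^{1/q},\qquad R_1\otimes_{T_q}T=W.$$
By faithful flatness $R_1$ is normal. The map $\varphi^{1/q}$ restricts to a map $R_1\to S^{1/q}$.

Write $R_1=K^{1/q}[[Z]]/J$, where $Z$ is a finite set of variables and $J$ has height $h$. Then $\widehat W=K_\infty[[Z]]/JK_\infty[[Z]]$. Let $\mathfrak j$ be the ideal of $h\times h$ minors of the Jacobian matrix, with respect to $Z$, of generators of $J$. By the Jacobian criterion over the perfect field $K_\infty$ \cite[Section 30]{Ma}, no prime of height at most one in the normal ring $\widehat W$ contains $\mathfrak j$. By faithful flatness the same is true in $R_1$.

Present $S^{1/q}$ as a quotient of a power series ring $U$ over $k^{1/q}$. Since $K^{1/q}$ is formally smooth over $\FF_p$, the map $K^{1/q}\to S^{1/q}$ lifts to $U$. By the local flatness criterion, the induced local map $K^{1/q}[[Z]]\to U[[Z]]$ is flat. Its fibers are Cohen--Macaulay because its target is regular. Put
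$$R'=U[[Z]]/JU[[Z]].$$
The map $R_1\to S^{1/q}$ factors through a surjection $R'\to S^{1/q}$. The map $R_1\to R'$ is flat and local with Cohen--Macaulay fibers, so $R'$ satisfies Serre's condition $S_2$.

A prime of $R'$ of height at most one does not contain $\mathfrak j$, by flatness. At the corresponding prime of $U[[Z]]$, some $h$ elements of $J$ are therefore part of a regular system of parameters. They generate the extension of $J$ there, since it has height $h$. Thus $R'$ is regular in codimension one, and hence normal. The last assertions hold because $R\to R'$ is an integral extension followed by a flat local map.
\end{proof}

The last lemma supplies the counterexamples. Fix $r\ge3$ and variables $x_1,\dots,x_r,y_1,\dots,y_r$, with indices read modulo $r$. Put
\begin{equation}\label{abu}
a=x_1+\dots+x_r,\qquad b=y_1+\dots+y_r,\qquad u=x_1y_r.
\end{equation}

\begin{lemma}\label{interp}
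Let $R$ be an $\FF_p[x,y]$-algebra in which $y_ix_j\in a^rR$ whenever $j\ne i,i+1$. Then $x_1^{r-2}u^q\in(a^q,b^q)R$ for all $q$.
\end{lemma}
\begin{proof}
In $\FF_p[x]$ consider the ideals
$$\pp_i=(x_j:j\ne i,i+1),\qquad \aaa_i(n)=\sum_{m=0}^n a^{\max(n-rm,\,0)}\,\pp_i^m.$$
We have $a\,\aaa_i(n-1)\subset\aaa_i(n)$, and the hypothesis gives $y_i^n\aaa_i(n)R\subset a^nR$.

We claim that for any forms $\gamma_1,\dots,\gamma_r\in\FF_p[x]$ of the same degree $d\ge n+r-2$, there is a form $\beta$ of degree $d$ with $\gamma_i-\beta\in\aaa_i(n)$ for all $i$. This is clear for $n=0$. Let $n\ge1$ and $m=\lceil n/r\rceil$. Then $\pp_i^m\subset\aaa_i(n)$ and $d\ge rm-1$.

The ring $W_i=\FF_p[x]/((a)+\pp_i^m)$ is a polynomial ring in $x_i$ over a graded Artinian ring that vanishes in degrees $\ge m$. Its Hilbert function is therefore constant from degree $m-1$ on. Both $x_i$ and $x_{i+1}$ are nonzerodivisors on $W_i$, since their sum is nilpotent. For each $j\ne i$, one of these two variables lies in $\pp_j$. Hence there is a monomial in $x_i,x_{i+1}$ of degree $(r-1)m$ that is zero in $W_j$ for all $j\ne i$. Multiplication by it maps $(W_i)_{d-(r-1)m}$ injectively, and so bijectively, to $(W_i)_d$. It follows that $\FF_p[x]_d\to\bigoplus_i(W_i)_d$ is onto.

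We can thus find a form $\beta_0$ of degree $d$ and forms $\gamma_i'$ of degree $d-1$ with $\gamma_i-\beta_0-a\gamma_i'\in\pp_i^m$. By induction there is $\beta'$ with $\gamma_i'-\beta'\in\aaa_i(n-1)$ for all $i$. Then $\beta=\beta_0+a\beta'$ proves the claim.

Apply the claim with $n=q$, $\gamma_r=x_1^{q+r-2}$, and $\gamma_i=0$ for $i\ne r$. In $R$ we obtain
$$x_1^{r-2}u^q-\beta b^q=\sum_{i=1}^r y_i^q(\gamma_i-\beta)\in a^qR,$$
as required.
\end{proof}

We can now prove the theorem.

\begin{proof}[Proof of Theorem~\ref{main}]
Clearly (2) implies (3).

\smallskip
\emph{{\rm (1)} implies {\rm (2)} in characteristic $p$.} Let $f\in I^*$. We localize $R$ at the contraction of the maximal ideal $\n$ of $S$, and choose $R\subset R'\to S^{1/q}$ as in Lemma~\ref{factor}. Since $R\subset R'$ is an inclusion of domains, $f\in(IR')^*$. Proposition~\ref{bigCM} gives a Cohen--Macaulay $R'_\infty$-algebra $B$ with $f\in IB$.

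The ring $S^{1/q}$ is isomorphic to $k^{1/q}[[\Delta]]$, so Lemma~\ref{linear} gives an $R'$-linear map $B\to S^{1/q}$ sending $1$ to $1$. There is also an $S$-linear retraction $S^{1/q}\to S$: discard the monomials with a fractional exponent, and apply a $k$-linear retraction $k^{1/q}\to k$ to the coefficients. The composite is an $R$-linear map
\begin{equation}\label{psi}
\psi\colon B\to S,\qquad\psi(1)=1.
\end{equation}
Applying $\psi$ to $f\in IB$ shows that the image of $f$ is in $IS$.

\smallskip
\emph{{\rm (1)} implies {\rm (2)} in characteristic zero.} We reduce modulo $p$, as is done for axes in \cite[Theorem 5]{BS}. The map $R\to S$ factors through the completion of $R$ at a prime, which is a normal domain. There the relation $f\in I^*$ comes from a finitely generated algebra over a field $K$. By persistence we may replace this algebra by the normalization of its image. So we may assume that $R$ is finitely generated over $K$.

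The image of $K$ lies in a coefficient field $k'$ of $S$, and $S=k'[[\Delta]]$ with the same variables. Thus we may assume that $K\subset k$ and that $R\to S$ is a $K$-algebra map.

Suppose that the image of $f$ is not in $IS$. Then it is not in $IS+\n^N$ for some $N$. By Artin approximation \cite[Theorem 1.10]{Ar} we may change the map $R\to S$, without changing it modulo $\n^N$, so that it factors through an \'etale neighborhood of the origin in $\operatorname{Spec}k[\Delta]$. This neighborhood and its point over the origin are defined over a finitely generated subring $\Lambda$ of $k$. After enlarging $\Lambda$, we obtain a map
$$R_{\Lambda_0}\to\Lambda[[\Delta]],$$
where $R_{\Lambda_0}$ is a model of $R$, containing $f$ and generators of $I$, over a finitely generated ring $\Lambda_0\subset K\cap\Lambda$.

Since $R$ is geometrically normal, we may arrange that all closed fibers of $R_{\Lambda_0}$ are normal and that $f\in I^*$ in each of them. By generic freeness, there is a maximal ideal of $\Lambda$, with residue field $\kappa$, such that $f$ is not in $I+\n^N$ in $\kappa[[\Delta]]$. This ideal lies over a maximal ideal of $\Lambda_0$. The corresponding fiber of $R_{\Lambda_0}$ is a product of normal domains, and its map to the local ring $\kappa[[\Delta]]$ factors through one of them. This contradicts the case of characteristic $p$.

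\smallskip
\emph{{\rm (3)} implies {\rm (1)}.} Suppose that the facets of $\Delta$ have a special cycle $v_1,\dots,v_r$, $F_1,\dots,F_r$. Let $\FF$ be the prime field of $k$, let $T=\FF[x_1,\dots,x_r,y_1,\dots,y_r]$, and keep the notation \eqref{abu}. Let $R$ be the normalization of
$$R_0=T\bigl[\,y_ix_j/a^r:\ j\ne i,i+1\,\bigr].$$
This is a finitely generated normal subalgebra of $T[1/a]$.

We have $u\in(a,b)^*$ in $R$. In characteristic $p$ this is Lemma~\ref{interp}. In characteristic zero, choose a model of $R$ over some $\mathbb Z[1/N]$ that contains the variables and the displayed fractions. By generic freeness $x_1$ is a nonzerodivisor in almost all closed fibers, and the lemma applies to these.

To map $R$ to $S$, let $C$ be the quotient of $T$ by the monomials $y_iy_j$ with $i\ne j$ and $y_ix_j$ with $j\ne i,i+1$. Then
$$C=\FF[x]\oplus\bigoplus_{i=1}^r y_i\,\FF[x_i,x_{i+1},y_i],$$
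so $a$ is a nonzerodivisor on $C$. The ring $C$ is integrally closed in $C[1/a]$. Indeed, let $g_0+\sum_iy_ig_i$ be an integral element, written according to this decomposition. Passing to the normal quotient $\FF[x]$ shows that $g_0$ is a polynomial. Passing to the normal quotient $\FF[x_i,x_{i+1},y_i]$ then shows that $g_i$ is a polynomial.

The map $T[1/a]\to C[1/a]$ sends $R_0$ into $C$, and hence sends $R$ into $C$. We compose with
\begin{equation}\label{CS}
C\to S,\qquad x_i\mapsto X_{v_i},\quad y_i\mapsto X_{F_i}.
\end{equation}
This is well defined: as $F_i$ is a facet, $X_{F_i}X_v=0$ for every $v\notin F_i$.

It remains to show that $u\notin(a,b)S$. Suppose that $u=\alpha a+\beta b$ in $S$. Let $\delta_i=0$ for $i\ne r$, and $\delta_r=1$. In $k[[F_i]]$ the equation reads
$$(\delta_iX_{v_1}-\beta)X_{F_i}=\alpha\,(X_{v_i}+X_{v_{i+1}}).$$
The prime element $X_{v_i}+X_{v_{i+1}}$ does not divide $X_{F_i}$, so it divides $\delta_iX_{v_1}-\beta$. Let $\beta_i\in k$ be the coefficient of the linear monomial $X_{v_i}$ in $\beta$. Comparing linear terms gives $\beta_{i+1}-\beta_i=\delta_i$ for every $i$. The sum of these $r$ equations is $0=1$. Thus (3) fails.
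\end{proof}

\section{Applications}

The vanishing theorem of Hochster and Huneke \cite[Theorem 4.1]{HH95} concerns maps $Q\to R\to S$ of rings containing a field, where $Q$ is a regular domain, $R$ is a module-finite extension domain, and $S$ is regular. It says that the maps $\Tor_i^Q(M,R)\to\Tor_i^Q(M,S)$ are zero for $i\ge1$. When $R$ is normal, the target can be singular, and we can say exactly which Stanley--Reisner rings are allowed.

\begin{theorem}\label{tor}
Let $k$ have characteristic $p$ and let $S=k[[\Delta]]$. Then $\Delta$ is a forest if and only if the following holds. For every regular domain $Q$ of characteristic $p$, every excellent normal domain $R$ that is a module-finite extension of $Q$, every homomorphism $R\to S$, and every $Q$-module $M$, the maps
$$\Tor^Q_i(M,R)\to\Tor^Q_i(M,S)\qquad(i\ge1)$$
are zero.
\end{theorem}
\begin{proof}
Let $\Delta$ be a forest, and let $\mathfrak P\subset R$ and $\pp\subset Q$ be the contractions of the maximal ideal of $S$. By going down, a system of parameters of $Q_\pp$ is one of $R_{\mathfrak P}$. Construct $R'$, $B$ and $\psi$ as in \eqref{psi}, starting with $f=0$. By Lemma~\ref{factor}, $B$ is a balanced big Cohen--Macaulay algebra over the regular local ring $Q_\pp$. Such an algebra is flat \cite[(6.7)]{HH92}. The map $R\to S$ is the $Q$-linear composite of $R\to B$ and $\psi$, and $\Tor_i^Q(M,B)=0$ for $i\ge1$.

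For the converse we use the non-Cohen--Macaulay vector invariants of \cite{CGHSW}. Let $G=\mathbb Z/p$ act on a polynomial ring $\FF_p[a,b,c,z,w,v]$, with a generator fixing $a,b,c$ and acting by
$$z\mapsto z+a,\qquad w\mapsto w+b,\qquad v\mapsto v+c.$$
Let $R$ be the ring of invariants. Put
$$s=z^p-a^{p-1}z,\qquad t=w^p-b^{p-1}w,\qquad u=bz-aw.$$
Then $R$ is normal and finite over $Q=\FF_p[a,b,c,s,t,v^p-c^{p-1}v]$.

Setting $c=v=0$ maps $R$ to $R_2=\FF_p[a,b,z,w]^G$. The ring $R_2$ has rank $p$ over $\FF_p[a,b,s,t]$. The element $u$ is not in the fraction field of this subring, because it is moved by $z\mapsto z+a$, $w\mapsto w$. It satisfies
\begin{equation}\label{AS}
u^p-(ab)^{p-1}u=b^ps-a^pt.
\end{equation}
This hypersurface is singular only where $a=b=0$. It is therefore normal, and its coordinate ring is $R_2$.

Now suppose that $\Delta$ is not a forest, and let $C\to S$ be as in \eqref{CS}. Send $a,b,u$ to the elements \eqref{abu} of $C$, send $t$ to $0$, and send $s$ to
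$$h=x_1^p-(x_1+x_r)^{p-1}x_1.$$
Since $x_1x_r$ divides $h$, we have $y_ih=0$ for $i\ne r$. Both sides of \eqref{AS} thus become $y_r^ph$, and we get a homomorphism $R\to R_2\to C\to S$.

Take $M=Q/(a,b,c)$. The Koszul cycle $(cw-bv,\ av-cz,\ bz-aw)$ defines a class in $\Tor_1^Q(M,R)$. It maps to the cycle $(0,0,u)$ for the sequence $a,b,0$ in $S$. This is not a boundary, since we have shown that $u\notin(a,b)S$.
\end{proof}

In $R_2$ the element $u$ lies in the extension of $(a,b)$ to a module-finite extension domain. In characteristic $p$, Theorem~\ref{main} therefore remains true with plus closure in place of tight closure.

An ideal is called \emph{big} if all the ideals that contain it are tightly closed; see \cite[Section 3]{HV}. In a normal ring this can sometimes be read off from the quotient alone.

\begin{corollary}
Let $R$ be an excellent normal local domain containing a field. If the completion of $R/J$ is isomorphic to $k[[\Delta]]$ for a forest $\Delta$, then $J$ is big.
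\end{corollary}
\begin{proof}
Let $S$ be the completion of $R/J$. An ideal $I\supset J$ is contracted from $S$, and $I^*S=IS$ by Theorem~\ref{main}.
\end{proof}

Theorem~\ref{main} also gives statements about $S$ in which no normal ring appears. The next one has the same exponent as the Brian\c con--Skoda theorem for regular rings.

\begin{corollary}
Let $\Delta$ be a forest, $k$ any field, and $I$ an ideal of $k[[\Delta]]$ generated by $\ell\ge2$ elements. Then $\overline{I^{\ell+w}}\subset I^{w+1}$ for all $w\ge0$.
\end{corollary}
\begin{proof}
Let $f$ satisfy an equation of integral dependence of degree $n$ over $I^{\ell+w}$. Over the prime field $\FF$, form the generic such equation:
$$R=\FF[a_1,\dots,a_\ell,z,t_{i,\mu}]\Big/\Bigl(z^n+\sum_{i=1}^n\ \sum_{|\mu|=i(\ell+w)}t_{i,\mu}\,a^\mu z^{n-i}\Bigr).$$
There is a map $R\to k[[\Delta]]$ sending $z$ to $f$ and the $a_j$ to the generators of $I$. The derivatives with respect to the $t_{n,\mu}$ show that the singular locus of $R$ lies in $V(a_1,\dots,a_\ell)$, which has codimension $\ell\ge2$. Hence $R$ is a product of normal domains, and the map factors through one of them.

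Put $\aaa=(a_1,\dots,a_\ell)$. The tight closure Brian\c con--Skoda theorem (\cite[Theorem 5.4]{HH90}, \cite{HH0}) gives $z\in\overline{\aaa^{\ell+w}}\subset(\aaa^{w+1})^*$. By Theorem~\ref{main}, $f\in I^{w+1}$.
\end{proof}

Brenner and Steinbuch also ask whether tight closure is contained in axes closure in every normal Noetherian ring \cite[Remark 11]{BS}. A ring constructed by Nagata shows that it is not. In particular, excellence cannot be dropped from Theorem~\ref{main}, even when $\Delta$ consists of two points.

\begin{example}
Let $K$ be a field of odd characteristic $p$, and let $w\in xK[[x]]$ be transcendental over $K(x)$. By \cite[Appendix A1, Example 7]{Na}, there is a regular local ring $Q\supset K[x,y]$ with completion $K[[x,y]]$ such that $(y+w)^2\in Q$ and
$$R=Q[X]/(X^2-(y+w)^2)$$
is a normal local domain. For every $q$,
$$X\cdot X^q=(y+w)^{q+1}\in(x^q,y^q)K[[x,y]]\cap Q=(x^q,y^q)Q.$$
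Thus $X\in(x,y)^*$. The completion of $R/xR$ is the ring of two axes $K[[y,X]]/(X^2-y^2)$, and there $X$ is not a multiple of $y$.
\end{example}

\end{document}
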